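\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\im}{im}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\gcat}{\cat_{\G}}
\newcommand{\lscat}{\cat_{\mathrm{LS}}}
\newcommand{\amcat}{\cat_{\Am}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Open covers of fibrations: A proof by comparing kernels]
      {Open covers of fibrations:\\ A proof by comparing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a direct proof of the estimate of L\"oh and Moraschini for the
  category of fibrations with fundamental group constraints. We keep the
  classical open cover and reduce the verification of the constraints to
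  one inclusion of kernels.
\end{abstract}

\maketitle

\section{Introduction}

Categorical invariants count how many simple open pieces it takes to
cover a space~$X$. For the Lusternik-Schnirelmann category~$\lscat(X)$,
the pieces have to be contractible in~$X$. For the
category~$\gcat(X)$ associated with a class~$\G$ of groups, the loops in
each piece have to form subgroups of the fundamental group of~$X$ that
belong to~$\G$ (Section~\ref{sec:LS}).

Varadarajan and Hardie bounded the Lusternik-Schnirelmann category of the
total space of a fibration in terms of the fibre and the
base~\cite{varadarajan, hardie}. L\"oh and Moraschini proved the following
counterpart for~$\gcat$:

\begin{thm}[$\G$-category of fibrations]\label{thm:main}
  Suppose that $F$ is the fibre of a fibration~$p \colon E \to B$ over a
  point~$x_0$ of a path-connected space~$B$, with inclusion
  $\iota \colon F \to E$, and that the class~$\G$ of groups is closed
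  under isomorphisms and subgroups.
  \begin{enumerate}
  \item If $\G$ is also closed under quotients, then
    \[ \gcat(E) \leq \gcat(F) \cdot \lscat(B). \]
  \item Without any assumption on quotients, we have
    \[ \gcat(E) \leq \gcat(\iota) \cdot \lscat(p). \]
  \end{enumerate}
\end{thm}

The first part is their main theorem~\cite[Theorem~1.1]{lm} and the second
is its refinement for maps~\cite[Theorem~3.1]{lm}. The purpose of this
note is to prove both parts more simply.

The idea is that membership in~$\G$ depends only on the isomorphism type
of a $\pi_1$-image, and this type is determined by the corresponding
\emph{kernel}. When a subset of~$E$ is deformed into the fibre, its
$\pi_1$-image moves along with the basepoint and has to be transported
back. The kernel does not move: it consists of the loops that bound discs
in~$E$.

\subsection*{Comparison with earlier work}

The proof in~\cite{lm} first establishes part~2. It restricts the lifted
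homotopy to a path-component, follows the track of a basepoint, and
identifies two $\pi_1$-images by conjugating with this track. Part~1 is
then deduced from a lemma that compares categories of maps with categories
of spaces~\cite[Lemma~2.7]{lm}.

Here, one inclusion of kernels replaces both the conjugation argument and
the comparison lemma. In particular, the main theorem is proved without
any change of basepoint and without the notion of category of a map. We
also omit the hypothesis of~\cite{lm} that $x_0$ is non-degenerate, which
turns out to be dispensable in the original argument as well.

The cover itself is not new. It goes back to Varadarajan and Hardie (see
also James's survey~\cite{james}) and is the one used in~\cite{lm}. The
description of trivial loops by discs is textbook material. Thus, our
contribution is limited to simplifying the remainder of an already short
proof. The examples in Section~\ref{sec:ex} indicate why we keep the
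classical construction.

We know of no other published proof of Theorem~\ref{thm:main} for
arbitrary spaces. One could also approach part~1 through the description
of~$\gcat$ by homotopy factorisations, due to G\'omez-Larra\~naga,
Gonz\'alez-Acu\~na, and Heil~\cite[Proposition~1]{ggh}, at the cost of
proving that description first. The related combination theorems of
Capovilla, Li, and L\"oh~\cite{cll} and the bounds of Espinosa Baro and
Mescher via sectional category~\cite{ebm} are aimed at groups and
aspherical spaces. Recent fibration inequalities obtained from homotopic
distance~\cite{addd, dgc} concern other invariants.

\subsection*{Applications to topological volumes}

For the class~$\Am$ of amenable groups and for classes of groups of slow
growth, Theorem~\ref{thm:main} is the step that leads to vanishing results
for the simplicial volume and the minimal volume entropy of fibre
bundles~\cite[Corollaries~1.2 and~1.3]{lm}. These deductions are
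unaffected, and we do not repeat them.

\subsection*{Organisation of this article}

Section~\ref{sec:LS} fixes the terminology. Section~\ref{sec:fib} contains
the proof of Theorem~\ref{thm:main}. The examples in Section~\ref{sec:ex}
are not needed for the proof.

\section{Generalised LS-category}\label{sec:LS}

All maps are continuous. As in~\cite{lm}, fibrations have the homotopy
lifting property for all spaces, and categories are not normalised. The
minimum of the empty set is~$\infty$.

\begin{defi}[categories of spaces]
  A subset~$U$ of a space~$X$ is a \emph{$\G$-set in~$X$} if the image of
  $\pi_1(U,x) \to \pi_1(X,x)$ belongs to~$\G$ for each~$x \in U$. We
  write~$\gcat(X)$ for the minimal size of a cover of~$X$ by open
  $\G$-sets, and $\lscat(X)$ for the minimal size of a cover by open sets
  whose inclusions into~$X$ are null-homotopic.
\end{defi}

The next definition is only needed for part~2 of Theorem~\ref{thm:main}.

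\begin{defi}[categories of maps]
  Given a map~$f \colon X \to Y$, a subset $U \subset X$ is a
  \emph{$\G$-set for~$f$} if the image of
  $\pi_1(U,x) \to \pi_1(Y,f(x))$ belongs to~$\G$ for each~$x \in U$. We
  write~$\gcat(f)$ for the minimal size of a cover of~$X$ by open
  $\G$-sets for~$f$, and $\lscat(f)$ for the minimal size of a cover by
  open sets on which $f$ is null-homotopic.
\end{defi}

\begin{rem}[discs]
  A based loop~$S^1 \to X$ is trivial in the fundamental group if and only
  if it \emph{bounds a disc}, i.e., extends to a map~$D^2 \to X$. Indeed,
  a null-homotopy descends to the cone over~$S^1$, and an extension can be
  composed with the linear contraction of~$D^2$ to the basepoint of~$S^1$.
\end{rem}

\section{Generalised LS-category and fibrations}\label{sec:fib}

We may assume that $E$ is non-empty. Then so is~$F$, by path lifting.
Hence, no factor in Theorem~\ref{thm:main} is zero, and only the case of
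finite factors needs proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Ad~1.}
  Let $A \subset B$ be open and contractible in~$B$, and
  let $W := p^{-1}(A)$. As $B$ is path-connected, $p|_W$ is homotopic to
  the constant map at~$x_0$. Lifting gives a
  homotopy~$h \colon W \times [0,1] \to E$ from the inclusion to a
  map~$g \colon W \to F$. It suffices to show that
  \[ U := g^{-1}(V) \]
  is a $\G$-set in~$E$ for every open $\G$-set~$V$ in~$F$: If $A$ and~$V$
  run through minimal covers of~$B$ and~$F$ (with one~$h$ chosen for
  each~$A$), then these $\gcat(F) \cdot \lscat(B)$ open sets cover~$E$.

  For~$x \in U$, we compare the homomorphisms
  \begin{align*}
    \alpha \colon \pi_1(U,x) & \to \pi_1(E,x),
      & [\gamma] & \mapsto [\gamma], \\
    \beta \colon \pi_1(U,x) & \to \pi_1\bigl(F,g(x)\bigr),
      & [\gamma] & \mapsto [g \circ \gamma].
  \end{align*}
  If $g \circ \gamma$ bounds a disc in~$F$, then attaching the annulus
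  $(s,t) \mapsto h(\gamma(s),t)$ gives a disc in~$E$ bounded by~$\gamma$.
  Thus $\ker \beta \subset \ker \alpha$, and so $\im \alpha$ is a quotient
  of~$\im \beta$. Since $g(U) \subset V$, the group~$\im \beta$ is a
  subgroup of
  \[ \im \bigl( \pi_1(V,g(x)) \to \pi_1(F,g(x)) \bigr) \in \G. \]
  Therefore, $\im \alpha \in \G$.

  \emph{Ad~2.}
  Now let $W \subset E$ be any open set on which $p$ is null-homotopic and
  let $V$ be an open $\G$-set for~$\iota$. We define $h$, $g$, $U$,
  $\alpha$, and~$\beta$ as before, except that $\beta$ takes values
  in~$\pi_1(E,g(x))$. Then $\im \beta \in \G$, being a subgroup of the
  image of $\pi_1(V,g(x)) \to \pi_1(E,g(x))$. As all discs are now taken
  in~$E$, the annulus can be attached along either of its boundary
  circles. Hence, $\ker \alpha = \ker \beta$ and
  $\im \alpha \cong \im \beta \in \G$. Letting $W$ and~$V$ run through
  minimal covers gives the claim.
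\end{proof}

\section{Limits of simplification}\label{sec:ex}

We retained two features of the classical construction: there is one open
set for each pair~$(A,V)$, and homotopies are lifted on entire open
subsets of~$E$. A standard example shows that, in general, fewer sets do
not suffice.

\begin{example}[the product is attained]
  Let $\G$ be the class of trivial groups. For the circle
  bundle~$\R P^3 \to S^2$, Theorem~\ref{thm:main} gives
  \[ \gcat(\R P^3) \leq \gcat(S^1) \cdot \lscat(S^2) = 2 \cdot 2. \]
  The generator~$u \in H^1(\R P^3;\Z/2)$ restricts to zero on each
  $\G$-set, since it vanishes on all loops in such a set. By the relative
  cup product, a cover by three open $\G$-sets would force~$u^3 = 0$,
  which is false. Thus, $\gcat(\R P^3) = 4$.
\end{example}

As only loops and discs enter the comparison of kernels, one might hope
for a proof that only lifts homotopies of cubes, for instance one based on
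the long exact homotopy sequence. No such proof exists for arbitrary
spaces. The following example is modelled on Brown's example of a Serre
fibration that is not a fibration~\cite{brown}.

\begin{example}[Serre fibrations do not suffice]
  For each integer~$k \geq 1$, we choose a figure eight~$Y_k$ in the open
  square~$(\frac1{k+1},\frac1k)^2$. Let
  \[ L := \bigl\{ (t-1,0,t) \bigm| t \in [0,1] \bigr\},
     \qquad
     E := L \cup \bigcup_{k \geq 1} \bigl( Y_k \times [0,1] \bigr)
     \subset \R^3,
  \]
  and let $p \colon E \to [0,1]$ be the last coordinate. Each
  set~$Y_k \times [0,1]$ is open and closed in~$E$, so these sets and~$L$
  are the components of~$E$. On each component, $p$ is a trivial bundle.
  Because cubes are connected, $p$ is a Serre fibration.

  The fibre~$F = p^{-1}(0)$ is the topological sum of a point and
  the~$Y_k$, and thus a graph. It is covered by two open $\Am$-sets: the
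  union of the open edges and a disjoint union of small open stars around
  the vertices. Hence,
  \[ \amcat(F) \cdot \lscat\bigl([0,1]\bigr) \leq 2. \]
  However, every neighbourhood of~$(0,0,1)$ in~$E$ contains
  some~$Y_k \times \{1\}$, whose fundamental group is free of rank~$2$ and
  injects into that of~$E$. No such neighbourhood is an $\Am$-set, and
  so~$\amcat(E) = \infty$.
\end{example}

\end{document}
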